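\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem 3.2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{\partial}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\genus}{genus}

\begin{document}

\title[Roots of Seifert surfaces]{Roots of Seifert surfaces and circular thin position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Circular thin position, almost fibered knots, Seifert surfaces}
\subjclass[2020]{57K10, 57K30}

\begin{abstract}
Manjarrez-Guti\'errez proved that a knot in $S^3$ is fibered, or is almost fibered, or has a closed essential surface missing an incompressible Seifert surface, or has two non-isotopic incompressible Seifert surfaces. We give a short proof in which no handle decomposition is thinned. We take a Seifert surface of least genus that compresses to two incompressible surfaces which are not isotopic in the infinite cyclic cover. If there is no such surface, the knot is fibered. Otherwise we compress it as far as possible to both sides and read off the other three alternatives. The only theorems of 3-manifold topology that we assume are Alexander's theorem and the loop theorem.
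\end{abstract}

\maketitle

\section{Introduction}

A Morse function builds a compact 3-manifold out of handles, and the order of the handles governs the complexity of the level surfaces. Scharlemann and Thompson \cite{ST} minimized this complexity and called the result \textit{thin position}.

On the exterior $E(K)$ of a knot $K\subset S^3$ it is natural to use functions with values in the circle, whose regular levels contain Seifert surfaces. Pajitnov, Rudolph and Weber \cite{PRW} studied the least number of critical points of such a function. Goda \cite{Go} computed the related handle number for the prime knots with at most ten crossings.

In \cite{MG}, Manjarrez-Guti\'errez carried thin position over to this setting. She defined the \textit{circular width} of $E(K)$, and called $K$ \textit{almost fibered} when this width is attained with all the 1-handles preceding all the 2-handles. Non-fibered free genus one knots are almost fibered \cite{MNR}, while some hyperbolic knots are neither fibered nor almost fibered \cite{EGR}, \cite{EGMR}. The main result of \cite{MG} (Theorem 3.7 in the arXiv version) is the theorem that we reprove here.

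\begin{mainthm}
Every knot $K\subset S^3$ has one or more of these properties:
\begin{enumerate}
\item it is fibered;
\item it is almost fibered;
\item its exterior contains a closed essential surface disjoint from some incompressible Seifert surface;
\item it bounds two incompressible Seifert surfaces that are not isotopic.
\end{enumerate}
\end{mainthm}

The proof in \cite{MG}, the only one we know of, starts from a decomposition of least width. Weak reduction shows that its Heegaard splittings are strongly irreducible, and a theorem of Casson and Gordon \cite{CG} then shows that its thin surfaces are incompressible. Isotopic thin surfaces are proved to be parallel by doubling $E(K)$ and applying a theorem of Waldhausen \cite[Proposition 5.4]{Wa}, after which the width is lowered once more.

Our proof minimizes a single integer and never modifies a decomposition. Call a Seifert surface \textit{ambiguous} if it can be compressed to two incompressible surfaces that are not isotopic in the infinite cyclic cover. Going once around a decomposition shifts the level surface by a deck transformation, so some level is ambiguous unless $K$ is fibered. Now compress an ambiguous surface of least genus as far as possible to both sides. Either the result exhibits (3) or (4), or we have found a decomposition with one thick surface, and it is thin because of the way the surface was chosen. There is no weak reduction and no doubling, and neither of the two theorems above is assumed. What we need in their place is proved in full, in Lemmas \ref{stallings}, \ref{product} and \ref{incompressible}.

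The choice of surface is what is new; the tools are known. Roots, and the use of a least counterexample to their uniqueness, come from Newman's diamond lemma \cite{Ne} in the form given by Hog-Angeloni and Matveev \cite{HM}. Bachman, Derby-Talbot and Sedgwick \cite{BDS} obtain strongly irreducible surfaces in a related way, as thick levels of minimal sequences of compressions. Comparing Seifert surfaces in the cyclic cover is a method of Kakimizu \cite{Ka}. Lemma \ref{stallings} is due to Stallings \cite{St} and is given its usual proof (see \cite[Chapter 10]{He}), and Lemma \ref{product} is a special case of Waldhausen's results. Lemma \ref{incompressible} is a form of the Casson--Gordon theorem, proved by a standard sweep-out argument (compare \cite{RS}, \cite{Ba}).

In Section \ref{prelim} we fix the definitions and give a criterion for two Seifert surfaces to be parallel. In Section \ref{roots} we introduce roots and prove Theorem \ref{main}.

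\section{Preliminaries}
\label{prelim}

\subsection{Knots and surfaces}
Write $E=E(K)$. A \textit{Seifert surface} is a connected orientable surface, properly embedded in $E$, whose boundary is one longitude. Isotopies are ambient and need not fix $\bd E$ pointwise. A \textit{compressing disk} for a surface $S$ is a disk $D$ with $D\cap S=\bd D$ such that $\bd D$ bounds no disk in $S$; a surface with no such disk is \textit{incompressible}. A closed surface is \textit{essential} if it is incompressible, is not a sphere, and is not parallel to $\bd E$. A Seifert surface is \textit{weakly incompressible} if any two compressing disks on opposite sides of it have intersecting boundaries.

We assume two classical theorems; see \cite{Ha}.
\begin{itemize}
\item \textit{Alexander's theorem.} A smooth sphere in $S^3$ bounds a ball on each side. Thus a sphere in $E$ bounds a ball in $E$, and this ball misses every connected set that meets $\bd E$ and misses the sphere. In particular, the pieces obtained by cutting $E$ along disjoint Seifert surfaces are irreducible.
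\item \textit{The loop theorem.} Each component of a properly embedded, two-sided, incompressible surface in a 3-manifold is $\pi_1$-injective.
\end{itemize}

\begin{definition}
\label{compression}
Let $S$ be a Seifert surface and $D$ a disk with $D\cap S=\bd D$. Surger $S$ along $D$, and let $S_D$ be the component containing $\bd S$. If $D$ is a compressing disk, we call $S_D$ a \textit{compression} of $S$; it has smaller genus than $S$. Otherwise $S_D$ is isotopic to $S$, by Alexander's theorem.
\end{definition}

\subsection{Circular width}
Following \cite{MG}, a \textit{circular handle decomposition} of $E$ has the form
\[
E=(R\times I)\cup N_1\cup T_1\cup\dots\cup N_k\cup T_k\,/\sim ,
\]
where $R$ is a Seifert surface, each $N_i$ is a set of 1-handles, each $T_i$ is a set of 2-handles, and the last level surface is glued to $R\times 0$. Such decompositions come from circle-valued Morse functions. One may also allow 0-handles in the $N_i$ and 3-handles in the $T_i$; our proof is valid under either convention.

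Every level surface consists of one Seifert surface, its \textit{Seifert component}, and possibly some closed components. The level $S_i$ between $N_i$ and $T_i$ is called \textit{thick}.

\begin{definition}
The \textit{complexity} $c(S)$ of a surface $S$ is the sum of the numbers $2\genus(C)-1$ over its components $C$ of positive genus. The \textit{width} of a decomposition is the list of the $c(S_i)$ in non-increasing order. Widths are compared lexicographically, a proper initial segment being smaller. A decomposition of least width is \textit{thin}, and $K$ is \textit{almost fibered} if $E$ has a thin decomposition with $k=1$.
\end{definition}

\subsection{Compression bodies}
A \textit{compression body} $A$ on a Seifert surface $S$ is obtained from $S\times I$ by attaching 2-handles along $S\times 1$ and filling the resulting spheres with 3-handles. The surface that remains of $S\times 1$ is denoted by $\bd_-A$. Dually, $A$ is $\bd_-A\times I$ with 1-handles attached. Hence the components of $\bd_-A$ are $\pi_1$-injective in $A$. Since none of them is a sphere, the cocores of the 1-handles are compressing disks for $S$.

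\subsection{The infinite cyclic cover}
Let $\tE\to E$ be the infinite cyclic cover, and let $\tau$ generate its deck group.

\begin{definition}
A \textit{sheet} is a component of the preimage of a Seifert surface. A sheet $G$ cuts $\tE$ into an \textit{upper side}, which contains $\tau G$, and a \textit{lower side}. We write $G<G'$ if $G'$ is disjoint from $G$ and lies on its upper side, and $G\le G'$ if $G<G'$ or $G=G'$. Compressions and isotopies of sheets are those lifted from $E$, where the lift of an isotopy starts at the identity. We write $G\simeq G'$ for isotopic sheets.
\end{definition}

Thus two sheets $G$ and $G'$ have isotopic projections exactly when $G'\simeq\tau^nG$ for some $n$.

\begin{lemma}[Stallings]
\label{stallings}
Let $P$ be a compact, connected, orientable, irreducible 3-manifold, and let $G\subset\bd P$ be a compact connected surface with nonempty boundary. If $\pi_1(G)\to\pi_1(P)$ is an isomorphism, then $(P,G)\cong(G\times I,G\times0)$.
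\end{lemma}

\begin{proof}
Take disjoint arcs $\alpha_1,\dots,\alpha_n$ that cut $G$ into a disk. There is a homotopy equivalence $r$ from $G$ to a wedge of $n$ circles such that $\alpha_i$ is the preimage of a point $m_i$ of the $i$th circle. The wedge is aspherical, so $r$ extends to a map on $P$, which is injective on $\pi_1$ and which we make transverse to the $m_i$. Compress the surface $\bigcup_i r^{-1}(m_i)$ until it is incompressible, and let $\Delta_i$ be the component containing $\alpha_i$. The group $\pi_1(\Delta_i)$ injects into $\pi_1(P)$ and is killed by $r$. So the $\Delta_i$ are disjoint disks with $\Delta_i\cap G=\alpha_i$.

A regular neighborhood of $G\cup\Delta_1\cup\dots\cup\Delta_n$ is a copy of $G\times I$. Its frontier is a copy of $G$ cut along the $\alpha_i$, hence a disk. By van Kampen's theorem the part of $P$ beyond this disk is simply connected. Being irreducible, it is a ball.
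\end{proof}

\begin{lemma}
\label{product}
Let $G$ and $G'$ be incompressible sheets with $G<G'\le\tau G$. If $G\simeq G''$ for some sheet $G''\ge G'$, then the region $P$ between $G$ and $G'$ is a product.
\end{lemma}

\begin{proof}
Let $L\subset L'\subset L''$ be the lower sides of $G$, $G'$ and $G''$. The isotopy from $G$ to $G''$ commutes with $\tau$, so it moves points a bounded distance. It therefore carries $L$ onto $L''$, and a base point chosen far enough down stays in $L$ throughout. It follows that $\pi_1(L)$ and $\pi_1(L'')$, and hence also $\pi_1(L')$, have the same image in $\pi_1(\tE)$.

Since $G$ and $G'$ are $\pi_1$-injective, $\pi_1(L')$ injects into $\pi_1(\tE)$ and
\[
\pi_1(L')=\pi_1(L)*_{\pi_1(G)}\pi_1(P).
\]
So the first factor is the whole group. The factors meet exactly in $\pi_1(G)$, and thus $\pi_1(P)=\pi_1(G)$. As $P$ is a piece of $E$ cut along Seifert surfaces, it is irreducible, and Lemma \ref{stallings} gives $P\cong G\times I$. The annulus $P\cap\bd\tE$ is a collar of $\bd G$, so we can arrange that $G'=G\times1$.
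\end{proof}

\section{Compressing Seifert surfaces}
\label{roots}

\begin{definition}
A \textit{root} of a sheet $S$ is an incompressible sheet obtained from $S$ by a possibly empty sequence of compressions. Roots are considered up to isotopy. The sheet $S$ is \textit{ambiguous} if it has more than one root.
\end{definition}

Every sheet has a root, because compression lowers the genus. Isotopic sheets have the same roots, and a root of a compression of $S$ is a root of $S$.

\begin{theorem}
\label{main}
Every knot $K\subset S^3$ has one or more of these properties:
\begin{enumerate}
\item it is fibered;
\item it is almost fibered;
\item its exterior contains a closed essential surface disjoint from some incompressible Seifert surface;
\item it bounds two incompressible Seifert surfaces that are not isotopic.
\end{enumerate}
\end{theorem}

From now on we assume that $K$ is not fibered; in particular it is nontrivial. The proof rests on three lemmas. The first one shows that ambiguous sheets exist and bound the width from below.

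\begin{lemma}
\label{bound}
For every circular handle decomposition of $E$ there are an ambiguous sheet $R'$ and a thick surface $S_i$ with $c(S_i)\ge2\genus(R')-1$.
\end{lemma}

\begin{proof}
Attach the handles one at a time. The Seifert components of the successive levels lift to sheets $R_0,R_1,\dots,R_n=\tau R_0$. Up to isotopy, two consecutive sheets are equal or one is a compression of the other, so they have a common root.

Suppose that no $R_j$ is ambiguous. Then they all have the same unique root $G$. Since $\tau G$ is a root of $\tau R_0$, we get $G\simeq\tau G$. By Lemma \ref{product} the region between $G$ and $\tau G$ is a product, so $K$ is fibered, contrary to assumption.

Hence some $R'=R_j$ is ambiguous. The genus of the Seifert component cannot fall along an $N_i$ or rise along a $T_i$. So some thick surface has a component of genus at least $\genus(R')$.
\end{proof}

Fix an ambiguous sheet $S$ of least genus $g$. We use the same letter for its projection to $E$, and call its compressing disks \textit{lower} or \textit{upper} according to their side. For each compressing disk $D$, the sheet $S_D$ has genus less than $g$, so it has a unique root $\rho(D)$.

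\begin{lemma}
\label{sides}
The surface $S$ has both lower and upper disks, and $\rho(D_-)\ne\rho(D_+)$ whenever $D_-$ is lower and $D_+$ is upper. Moreover, $S$ is weakly incompressible.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\label{disjoint}
\rho(D)=\rho(D')\quad\text{whenever}\quad\bd D\cap\bd D'=\emptyset .
\end{equation}
The complement of $S$ is irreducible, so we can isotope the two disks to be disjoint. Surger $S$ along both and keep the Seifert component. By Definition \ref{compression}, the result is isotopic to $S_D$ or to a compression of $S_D$, and likewise for $S_{D'}$. Any root of it is therefore a root of both.

Next we show that $\rho(D)=\rho(D')$ for disks on the same side, by induction on $|\bd D\cap\bd D'|$. By \eqref{disjoint} we may assume this number is positive. Remove the circles of $D\cap D'$ and surger $D$ along an outermost half-disk of $D'$. At least one of the two resulting disks is a compressing disk $D''$. It misses $D$, and its boundary meets $\bd D'$ in fewer points. Hence $\rho(D)=\rho(D'')=\rho(D')$.

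An incompressible sheet is its own only root, so $S$ is compressible and each root of $S$ is some $\rho(D)$. There are at least two roots, and each side accounts for at most one. This proves the first assertion, and \eqref{disjoint} then gives the second.
\end{proof}

We now compress $S$ to both sides, working in $E$. Choose a lower disk $D_-$ and an upper disk $D_+$. Outside a collar of $S$ they meet only in circles, which we remove. Attach neighborhoods of both disks to the collar as 2-handles. Then keep enlarging this submanifold. If its frontier has a compressing disk on the outside, attach a neighborhood of that disk as a 2-handle. If its frontier contains a sphere, attach the ball that the sphere bounds; this ball lies on the outside by Alexander's theorem.

As $K$ is nontrivial, each 2-handle replaces a component of the frontier by one or two of smaller genus, so the process stops. It produces a submanifold $W=A\cup_SB$, where $A$ and $B$ are compression bodies containing $D_-$ and $D_+$ respectively.

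\begin{lemma}
\label{incompressible}
Every component of $\Phi=\bd_-A\cup\bd_-B$ is incompressible in $E$.
\end{lemma}

\begin{proof}
If not, an innermost disk argument gives a compressing disk $D$ for $\Phi$. By construction $D$ lies in $W$, and by symmetry we may assume $\bd D\subset\bd_-A$.

View $A$ and $B$ as collars of $\bd_-A$ and $\bd_-B$ with 1-handles attached. Each has at least one 1-handle, since it contains a compressing disk for $S$. Extend the cores of these handles to $\Phi$. The complement in $W$ of $\Phi$ and the cores is a product $S\times(0,1)$, with $A$ at the end $0$; write $S^t=S\times t$. Put $D$ in general position, so that $\bd D$ misses the cores, $D$ is transverse to them, and $t$ has finitely many critical points on $D$, nondegenerate and at distinct levels. For a regular value $t$, let $C_t$ be the family of circles $D\cap S^t$, regarded as curves in $S$.

Some curve of $C_t$ is essential in $S$. Otherwise we could cap off the component of $D\setminus S^t$ containing $\bd D$ with disks in $S^t$. Then $\bd D$ would be null-homotopic in the part of $W$ below $S^t$, which is a copy of $A$, and this is impossible. Among the essential curves take one that is innermost in $D$. The subdisk it bounds meets $S^t$ in its interior only in inessential circles, and removing these turns it into a compressing disk for $S^t$. So $C_t$ contains the boundary of a lower or an upper disk, and we label $t$ \textit{lower} or \textit{upper} accordingly.

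Since $S$ is weakly incompressible, no $t$ has both labels. The label is constant on an interval of regular values. It is also unchanged across a critical value $t$. Indeed, $C_{t-\varepsilon}$ and $C_{t+\varepsilon}$ are isotopic to the intersections of $S^t$ with the two push-offs of $D$, and these are disjoint. So all regular values have the same label.

For $t$ near $0$, however, $C_t$ consists of a copy of $\bd D$ and meridians of the cores of $A$. It misses the boundary of some cocore of $A$, so $t$ is not upper. For $t$ near $1$, $C_t$ consists of meridians of the cores of $B$. It misses the boundary of some cocore of $B$, so $t$ is not lower. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_-$ and $F_+$ be the Seifert components of $\bd_-A$ and $\bd_-B$. They are incompressible by Lemma \ref{incompressible}.

Suppose that $\Phi$ has a closed component. This component is incompressible, is not a sphere, and misses $F_-$. It is not parallel to $\bd E$, for otherwise $F_-$ would lie in a collar of $\bd E$, where the longitude is not null-homologous. So (3) holds. If $F_-$ and $F_+$ are not isotopic in $E$, then (4) holds.

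In the remaining case $\Phi=F_-\cup F_+$, and these two surfaces are isotopic in $E$. They cut $E$ into $W$ and a second region $W'$. Lift them to sheets with
\[
F_-<S<F_+<\tau F_- .
\]
By the construction of $W$ we have $F_-=\rho(D_-)$ and $F_+=\rho(D_+)$, so $F_-\not\simeq F_+$ by Lemma \ref{sides}. Hence $F_+\simeq\tau^nF_-$ for some $n\neq0$.

If $n<0$, then $F_-\simeq\tau^{-n}F_+\ge F_+$. By Lemma \ref{product}, $W$ is a product, which contradicts $F_-\not\simeq F_+$. So $n>0$ and $F_+\simeq\tau^nF_-\ge\tau F_-$. Lemma \ref{product}, applied to the sheets $F_+<\tau F_-$, shows that $W'$ is a product.

Now $A$ is a collar of $F_-$ with 1-handles attached, and $B\cup W'$ is a collar of $S$ with 2-handles attached. This is a circular handle decomposition
\[
E=(F_-\times I)\cup N_1\cup T_1\,/\sim
\]
whose only thick surface is $S$, so its width is $\{2g-1\}$. By Lemma \ref{bound} and the choice of $g$, the width of every decomposition has an entry that is at least $2g-1$. Our decomposition is therefore thin, and (2) holds.
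\end{proof}

\begin{remark}
The proof also identifies the circular width. If (1), (3) and (4) all fail, it equals $\{2g-1\}$, where $g$ is the least genus of an ambiguous sheet.
\end{remark}

\end{document}
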